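\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Aut}{Aut}

\title[Pairs of pencils and symmetric squares]{Pairs of pencils and the degree of irrationality of symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To two pencils on a smooth curve $C$ we attach a rank $2$ vector bundle on the symmetric square $C^{(2)}$, together with a net of sections. We deduce that, if $C$ is very general of any genus $g\ge 6$, the degree of irrationality of $C^{(2)}$ is strictly smaller than the value conjectured by Bastianelli. We also prove that every dominant map $C^{(2)}\dashrightarrow\bP^2$ of minimal degree sends the general curve $p+C$ birationally onto its image.
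\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $q:C\times C\to C^{(2)}$ be the quotient map onto its symmetric square. Line bundles on $C\times C$ push forward to vector bundles of rank $2$ on $C^{(2)}$. The best known of these are the \emph{secant bundles} $q_*(L\boxtimes\cO_C)$ of Schwarzenberger \cite{schw}, which govern the chords of $C$ in the map defined by $L$.

This note is concerned with the bundles
\[
E_{A,B}:=q_*(A\boxtimes B),
\]
where both $A$ and $B$ move in pencils. We show that a net of sections of $E_{A,B}$ defines a dominant rational map $C^{(2)}\dashrightarrow\bP^2$ of degree at most
\[
\binom{\deg A}{2}+\binom{\deg B}{2}-\binom{e}{2},
\]
as soon as the two pencils map $C$ birationally into $\bP^1\times\bP^1$ and a member of the first shares a divisor of degree $e$ with a member of the second.

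We apply this to the \emph{degree of irrationality} $\irr(C^{(2)})$, that is, the least degree of a dominant rational map $C^{(2)}\dashrightarrow\bP^2$. Write $\delta_1$ for the gonality of $C$ and, for $r\geq2$, write $\delta_r$ for the least degree of a non-degenerate curve in $\bP^r$ birational to $C$. Bastianelli \cite{bas} proved that
\begin{equation}\label{eq:bas}
\irr(C^{(2)})\le\beta(C):=\min\left\{\delta_1^2,\ \binom{\delta_2}{2},\ \binom{\delta_3-1}{2}-g\right\},
\end{equation}
and conjectured that equality holds for a generic curve. Our main result disproves this conjecture in every genus $g\ge6$. To state it, set
\[
d_r:=g+r-\left\lfloor\frac{g}{r+1}\right\rfloor,
\]
the least degree of a linear series of dimension $r$ on a general curve of genus $g$.

\begin{thmIntr}\label{thm:A}
If $C$ is a very general curve of genus $g\ge6$, then
\[
\irr(C^{(2)})\le\min\left\{d_1^2-d_1-1,\ \binom{d_2}{2}-4\right\}<\beta(C).
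\]
\end{thmIntr}

In genus $6$, for example, we obtain a map of degree $11$, whereas $\beta(C)=15$.

The three terms in \eqref{eq:bas} come from squaring a pencil, from taking the chords of a plane model, and from cutting the chords of a space model with a plane. For general curves, \eqref{eq:bas} is still the upper bound recorded in the survey \cite{CM}, whose authors do not put forward a conjectural value. In the other direction, Bastianelli \cite{bas} showed that $\irr(C^{(2)})\ge g-1$ for $C$ very general of genus $g\geq4$. There are also cases of equality in \eqref{eq:bas} when the gonality is small: one has $\irr(C^{(2)})=\delta_1^2$ for hyperelliptic curves of genus at least $4$ \cite{bas} and, by recent work of Izadi, Martin and Zhang \cite{IMZ}, for very general curves of fixed gonality and sufficiently large genus.

The proof of Theorem \ref{thm:A} uses the description of rational maps by sections of vector bundles due to Moretti \cite{mor}, and the resulting bound for the degree by a top Chern class, as in \cite[Section 2.1]{MR}. Geometrically, our maps are instances of Bastianelli's third construction (see Remark \ref{rem:chords}). The gain comes from applying it to a very singular curve on a quadric, rather than to a space model of least degree, and from choosing the plane tangent to the quadric at a singular point of the curve.

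The first two constructions behind \eqref{eq:bas} have a feature in common: for a general curve $C$, they restrict to a multiple cover on each \emph{coordinate curve} $p+C\subset C^{(2)}$. In the last section we prove that they cannot be improved among maps with this feature.

\begin{thmIntr}\label{thm:B}
Let $C$ be a very general curve of genus $g\ge6$, and let $F:C^{(2)}\dashrightarrow\bP^2$ be a dominant rational map. If $F$ does not send the general coordinate curve birationally onto its image, then
\[
\deg(F)\ge\min\left\{d_1^2,\ \binom{d_2}{2}\right\}.
\]
In particular, every map of degree $\irr(C^{(2)})$ is birational on the general coordinate curve.
\end{thmIntr}

We do not determine the exact value of $\irr(C^{(2)})$. For large $g$, Theorem \ref{thm:A} lowers \eqref{eq:bas} only by $4$, so it remains possible that $\irr(C^{(2)})$ is asymptotic to $2g^2/9$. By Theorem \ref{thm:B}, this now depends only on the maps that are birational on the general coordinate curve.

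\section{Preliminaries}

\subsection{Direct images on the symmetric square}
Let $\sigma$ be the involution of $C\times C$ exchanging the factors, and let $\Delta$ be the diagonal. The map $q$ is finite and flat of degree $2$. Hence, for any line bundles $A,B$ on $C$, the sheaf $E_{A,B}=q_*(A\boxtimes B)$ is locally free of rank $2$, and
\[
H^0(C^{(2)},E_{A,B})=H^0(C\times C,A\boxtimes B)=H^0(A)\otimes H^0(B).
\]
For $s$ in this space, we denote by $Z(s)\subset C^{(2)}$ its zero scheme as a section of $E_{A,B}$. Since $q_*$ commutes with base change, a closed subscheme $Z\subset C^{(2)}$ satisfies
\begin{equation}\label{eq:zero}
Z\subset Z(s)\quad\Longleftrightarrow\quad s\text{ vanishes on }q^{-1}(Z)\text{ as a section of }A\boxtimes B.
\end{equation}
In particular, for $x\ne y$ we have $x+y\in Z(s)$ if and only if $s(x,y)=s(y,x)=0$.

\begin{lem}\label{lem:c2}
If $A$ and $B$ have degrees $a$ and $b$, then $c_2(E_{A,B})=\binom a2+\binom b2$.
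\end{lem}

\begin{proof}
Put $M=A\boxtimes B$. The double cover $q$ is ramified along $\Delta$, so there is an exact sequence
\[
0\longrightarrow(\sigma^*M)(-\Delta)\longrightarrow q^*q_*M\longrightarrow M\longrightarrow0.
\]
Thus $2c_2(E_{A,B})=M\cdot\sigma^*M-M\cdot\Delta=(a^2+b^2)-(a+b)$.
\end{proof}

\begin{lem}\label{lem:ZD}
Let $D\subset C$ be an effective divisor of degree $e$. There is a finite subscheme $Z_D\subset C^{(2)}$ of length $\binom e2$ such that $q^{-1}(Z_D)\subset D\times D$ as schemes.
\end{lem}

\begin{proof}
Let $s_D\in H^0(\cO_C(D))$ be an equation of $D$, and let $Z_D$ be the zero scheme of the section $s_D\otimes1$ of $E_{\cO_C(D),\cO_C}$. By \eqref{eq:zero}, the scheme $q^{-1}(Z_D)$ lies in $D\times C$. Being invariant under $\sigma$, it also lies in $C\times D$, hence in $D\times D$. In particular $Z_D$ is finite, so its length is the second Chern class of $E_{\cO_C(D),\cO_C}$. This equals $\binom e2$ by Lemma \ref{lem:c2}.
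\end{proof}

\subsection{Linear series on very general curves}
We gather here the classical facts that will be needed.

\begin{prop}\label{prop:BN}
Let $C$ be a very general curve of genus $g\ge6$.
\begin{enumerate}
\item\label{BN1} The curve $C$ has a $g^r_d$ if and only if $d\ge d_r$. In particular $\delta_r\ge d_r$ for all $r\geq 1$.
\item\label{BN2} The curve $C$ has at least two distinct pencils of degree $d_1$.
\item\label{BN3} The curve $C$ is birational to a plane curve of degree $d_2$ with only nodes as singularities.
\item\label{BN4} If $C\to C'$ is a morphism of degree $t\ge2$ onto a smooth curve, then $C'\cong\bP^1$ and $t\ge d_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Item \eqref{BN1} is the Brill--Noether theorem \cite[Chapter V]{ACGH}. By the same reference, $W^1_{d_1}(C)$ is a curve if $g$ is odd, and consists of $\frac{(2h)!}{h!(h+1)!}$ distinct points if $g=2h$. This gives \eqref{BN2}.

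Sernesi \cite{ser} proved that, for $d\ge5$ and $d-2\le g\le\binom{d-1}{2}$, the irreducible nodal plane curves of degree $d$ and genus $g$ have $\min\{3g-3,\,3d+g-9\}$ moduli. Taking $d=d_2$ gives \eqref{BN3}.

In \eqref{BN4}, the genus of $C'$ is smaller than $g$ by the Riemann--Hurwitz formula. The Jacobian of a very general curve is simple, so $C'$ is rational, and \eqref{BN1} applies.
\end{proof}

\section{The net attached to two pencils}\label{sec:net}

In this section $C$ is any curve of genus $g\ge2$. We fix rational functions $u,v$ of degrees $a,b$ such that $\bC(C)=\bC(u,v)$, and an effective divisor $D$ of degree $e\geq0$ contained in the polar divisors of both $u$ and $v$.

Put $A=u^*\cO_{\bP^1}(1)$, $B=v^*\cO_{\bP^1}(1)$ and $E=E_{A,B}$. Write $u=u_1/u_0$ and $v=v_1/v_0$, where the sections $u_0,u_1\in H^0(A)$ have no common zero, and likewise for $v_0,v_1\in H^0(B)$. Our net is
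\[
V:=\langle u_1\otimes v_0,\ u_0\otimes v_1,\ u_0\otimes v_0\rangle\subset H^0(C^{(2)},E),
\]
and we use coordinates $(\lambda,\mu,\nu)$ on $V$ with respect to this basis.

Let $U\subset C^{(2)}$ be the set of divisors $x+y$ such that:
\begin{itemize}
\item $u$ and $v$ are regular at $x$ and $y$, with $u(x)\ne u(y)$ and $v(x)\ne v(y)$;
\item $y\ne\tau(x)$ for every $\tau\in\Aut(C)$.
\end{itemize}
Since $\Aut(C)$ is finite, $U$ is open and dense. A section $s=(\lambda,\mu,\nu)$ vanishes at $x+y\in U$ if and only if
\begin{equation}\label{eq:system}
\lambda u(x)+\mu v(y)+\nu=0\qquad\text{and}\qquad\lambda u(y)+\mu v(x)+\nu=0.
\end{equation}
These two equations in $(\lambda,\mu,\nu)$ are independent, and solving them defines a morphism
\begin{equation}\label{eq:phi}
\varphi:U\longrightarrow\bP(V)=\bP^2,\qquad x+y\longmapsto\big[v(x)-v(y):u(x)-u(y):u(y)v(y)-u(x)v(x)\big].
\end{equation}
By construction, $\varphi^{-1}([s])=Z(s)\cap U$ for every non-zero $s\in V$.

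\begin{lem}\label{lem:finite}
The morphism $\varphi$ has finite fibers. In particular, it is dominant.
\end{lem}

\begin{proof}
Suppose that the fiber over $[\lambda:\mu:\nu]$ is infinite. By \eqref{eq:phi} we have $\lambda\mu\neq0$, so we may consider the involution of the affine plane
\[
\iota(\xi,\eta)=\left(-\frac{\mu\eta+\nu}{\lambda},\ -\frac{\lambda\xi+\nu}{\mu}\right).
\]
Let $\Gamma\subset\mathbb{A}^2$ be the closure of the image of $j=(u,v)$. The map $j:C\dashrightarrow\Gamma$ is birational, and the equations \eqref{eq:system} say exactly that $j(y)=\iota(j(x))$. Hence the irreducible curves $\Gamma$ and $\iota(\Gamma)$ have infinitely many points in common, and so they coincide.

It follows that there is $\tau\in\Aut(C)$ with $j\circ\tau=\iota\circ j$. As $j$ is injective outside a finite set, all but finitely many points $x+y$ of the fiber satisfy $y=\tau(x)$. This contradicts the definition of $U$.
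\end{proof}

\begin{lem}\label{lem:zeros}
Every $s\in V$ satisfies $Z_D\subset Z(s)$. If $s$ is general, then $Z(s)$ is finite.
\end{lem}

\begin{proof}
The sections $u_0$ and $v_0$ vanish on $D$, and each of the three generators of $V$ has one of them as a factor. Hence every $s\in V$ vanishes on the scheme $D\times D$. The first claim now follows from Lemma \ref{lem:ZD} and \eqref{eq:zero}.

The common zeros of $V$ on $C\times C$ are the pairs $(x,y)$ with $u_0(x)=v_0(y)=0$, and these are finite in number. Therefore, for each of the finitely many irreducible curves in $C^{(2)}\setminus U$, the sections vanishing along it form a proper subspace of $V$. For $s$ outside these subspaces, $Z(s)\setminus U$ is finite. So is $Z(s)\cap U$, by Lemma \ref{lem:finite}.
\end{proof}

We can now bound the degree of $\varphi$.

\begin{prop}\label{prop:main}
With the above notation,
\[
\irr(C^{(2)})\le\deg(\varphi)\le\binom a2+\binom b2-\binom e2.
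\]
\end{prop}

\begin{proof}
Let $s\in V$ be general. By Lemma \ref{lem:zeros} the scheme $Z(s)$ is finite, so it has length $c_2(E)=\binom a2+\binom b2$. It contains the $\deg(\varphi)$ points of $\varphi^{-1}([s])$, which lie in $U$. It also contains $Z_D$, which has length $\binom e2$ and is disjoint from $U$ because $D$ consists of poles of $u$.
\end{proof}

\begin{rem}\label{rem:chords}
Map $C$ to the quadric $X_0X_3=X_1X_2$ in $\bP^3$ by $[1:u:v:uv]$. The chord through $x$ and $y$ meets the plane $X_0=0$ at the point
\[
\big[0:u(x)-u(y):v(x)-v(y):u(x)v(x)-u(y)v(y)\big].
\]
Up to a linear change of coordinates this is $\varphi(x+y)$, so $\varphi$ is a chord map of the kind considered in \cite{bas}. The plane $X_0=0$ is tangent to the quadric at $[0:0:0:1]$, where the image of $C$ has multiplicity at least $e$.
\end{rem}

We will use Proposition \ref{prop:main} through two special cases.

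\begin{cor}\label{cor:plane}
Suppose that $C$ is birational to a plane curve of degree $d$ having two distinct points of multiplicities $m$ and $n$. Then $\irr(C^{(2)})\le\binom d2-mn$.
\end{cor}

\begin{proof}
Choose coordinates $[X:Y:Z]$ in which the two points are $[0:1:0]$ and $[1:0:0]$. Their scheme-theoretic preimages in $C$ are disjoint divisors $P$ and $Q$, of degrees $m$ and $n$. The divisor cut on $C$ by $Z=0$ can therefore be written as $P+Q+D$, with $D$ effective of degree $d-m-n$.

The functions $u=X/Z$ and $v=Y/Z$ generate $\bC(C)$. The pencils $\langle X,Z\rangle$ and $\langle Y,Z\rangle$ have base divisors $P$ and $Q$ on $C$, so $u$ and $v$ have polar divisors $Q+D$ and $P+D$. Proposition \ref{prop:main} then gives the bound
\[
\binom{d-m}{2}+\binom{d-n}{2}-\binom{d-m-n}{2}=\binom d2-mn.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:quadric}
Suppose that $\bC(C)$ is generated by two functions of degree $k$, and that $g<(k-1)^2$. Then $\irr(C^{(2)})\le k^2-k-1$.
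\end{cor}

\begin{proof}
The two functions map $C$ birationally onto a curve of bidegree $(k,k)$ in $\bP^1\times\bP^1$. This curve has arithmetic genus $(k-1)^2>g$, so it is singular. After applying an automorphism to each factor, we may assume that $(\infty,\infty)$ is a singular point. Its scheme-theoretic preimage $D\subset C$ has degree at least $2$ and is contained in both polar divisors. Now apply Proposition \ref{prop:main}.
\end{proof}

\section{Application to very general curves}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:BN}\eqref{BN2}, there are two distinct pencils of degree $d_1$ on $C$. They have no base points, since $d_1$ is minimal, so they define functions $u,v$ of degree $d_1$.

We claim that $\bC(u,v)=\bC(C)$. Otherwise $u$ and $v$ factor through a common morphism $C\to C'$ of degree $t\ge2$ dividing $d_1$. Proposition \ref{prop:BN}\eqref{BN4} forces $t=d_1$, and then the two pencils coincide, a contradiction. Since $(d_1-1)^2\ge g^2/4>g$, Corollary \ref{cor:quadric} gives
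\[
\irr(C^{(2)})\le d_1^2-d_1-1.
\]

Next, consider the plane model of Proposition \ref{prop:BN}\eqref{BN3}. As $d_2\ge\frac{2g}{3}+2$, its number of nodes is
\[
\binom{d_2-1}{2}-g\ \ge\ \frac{2g(g-3)}{9}\ \ge\ 4.
\]
Applying Corollary \ref{cor:plane} to two of the nodes, we obtain $\irr(C^{(2)})\le\binom{d_2}{2}-4$. This proves the first inequality of the theorem.

For the second one, put
\[
\gamma_g:=\min\left\{d_1^2-d_1-1,\ \binom{d_2}{2}-4\right\},\qquad h_g:=\binom{d_3-1}{2}-g.
\]
Since $\delta_r\ge d_r$, the number $\gamma_g$ is smaller than the first two terms of \eqref{eq:bas}, and it remains to check that $\gamma_g<h_g$. The inequalities $d_2\le\frac{2g+8}{3}$ and $d_3\ge\frac{3g}{4}+3$ give
\[
h_g-\gamma_g\ \ge\ \left(\frac{9g^2}{32}+\frac g8+1\right)-\left(\frac{(2g+8)(2g+5)}{18}-4\right)=\frac{(17g-40)(g-20)}{288},
\]
which is positive for $g\ge21$. The remaining genera are listed below.
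\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccccc}
g&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\\hline
d_1&4&5&5&6&6&7&7&8&8&9&9&10&10&11&11\\
d_2&6&7&8&8&9&10&10&11&12&12&13&14&14&15&16\\
d_3&8&9&9&10&11&12&12&13&14&15&15&16&17&18&18\\\hline
\gamma_g&11&17&19&24&29&41&41&51&55&62&71&87&87&101&109\\
h_g&15&21&20&27&35&44&43&53&64&76&75&88&102&117&116
\end{array}
\]
In each column $\gamma_g<h_g$, as required.
\end{proof}

\section{The case of maps that are not birational on coordinate curves}

Throughout this section, $C$ is very general of genus $g\ge6$ and $F:C^{(2)}\dashrightarrow\bP^2$ is a dominant rational map of degree $k$.

\subsection{The support of the fibers}
The idea of studying $F$ through the divisor on $C$ formed by all the points occurring in a fiber is due to Bastianelli \cite[Section 6]{bas}; see also \cite[Section 1.2]{IMZ}. We use it in the following form. Let $T\subset C\times\bP^2$ be the closure of the image of
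\[
\Phi:C\times C\dashrightarrow C\times\bP^2,\qquad(p,x)\longmapsto\big(p,F(p+x)\big).
\]
This is a prime divisor dominating both factors. Hence $\cO(T)\cong L\boxtimes\cO_{\bP^2}(m)$ for some integer $m\geq1$ and some line bundle $L$ on $C$, whose degree we call $\ell$. We write $T_p\subset\bP^2$ for the fiber of $T$ over $p\in C$, and $T^z\subset C$ for its fiber over $z\in\bP^2$.

For general $z$, the divisor $T^z\in|L|$ is reduced. For general $p$, the map $F$ is defined along $p+C$ and does not contract it, and $T_p$ is the reduced curve $F(p+C)$. Let $a$ be the degree of the map $p+C\to T_p$. Then $\Phi$ has degree $a$ onto $T$, and comparing degrees over $\bP^2$ yields
\begin{equation}\label{eq:degree}
2k=a\ell.
\end{equation}

Finally, $T$ contains no fiber $\{p\}\times\bP^2$, so it defines a non-constant morphism
\[
\rho:C\longrightarrow|\cO_{\bP^2}(m)|,\qquad p\longmapsto T_p,
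\]
with $\rho^*\cO(1)\cong L$.

\begin{lem}\label{lem:notline}
The curve $\rho(C)$ is not a line. In particular, $\ell\ge d_2$.
\end{lem}

\begin{proof}
For general $(p,x)\in C\times C$, the point $F(p+x)$ is a general point of $\bP^2$, and it lies on both $T_p$ and $T_x$. If $\rho(C)$ were a pencil of plane curves, only one of its members would pass through this point. We would then have $\rho(p)=\rho(x)$ for general $(p,x)$, which is impossible because $\rho$ is not constant. Hence $h^0(L)\ge3$, and Proposition \ref{prop:BN}\eqref{BN1} applies.
\end{proof}

\begin{lem}\label{lem:gap}
If $\rho$ is birational onto its image, then either $\ell=a+1$ or $\ell\ge a+1+d_1$.
\end{lem}

\begin{proof}
This will only be needed for $a\ge2$, and we first treat that case. Fix a general $p\in C$. By Proposition \ref{prop:BN}\eqref{BN4}, the map $x\mapsto F(p+x)$ factors as
\[
C\overset{h}{\longrightarrow}\bP^1\overset{n}{\longrightarrow}T_p,
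\]
where $h$ has degree $a$ and $n$ is the normalization. Let $T'\subset C\times\bP^1$ be the pullback of $T$ under $\mathrm{id}_C\times n$. Since $F$ is dominant and $p$ is general, the fiber $T^{n(t)}$ of $T'$ over a general $t\in\bP^1$ is a reduced divisor of degree $\ell$.

The divisor $T'$ contains $\{p\}\times\bP^1$. It also contains the graph $\Gamma_h$ of $h$, because $F(p+x)\in T_x$ for all $x$. Therefore
\[
T'':=T'-\{p\}\times\bP^1-\Gamma_h
\]
is effective, of degree $\ell-a-1$ over $\bP^1$.

We claim that $T''$ has no component of the form $\{p'\}\times\bP^1$. For $p'=p$, this holds because the general fiber of $T'$ is reduced. For $p'\ne p$, such a component would give $T_p\subset T_{p'}$. Both curves have degree $m$, so that $\rho(p)=\rho(p')$. This cannot happen, since $\rho$ is birational onto its image and $p$ is general.

If $\ell-a-1>0$, the general fibers of $T''\to\bP^1$ thus form a non-constant family of effective divisors of degree $\ell-a-1$ on $C$. They are linearly equivalent, because the base is rational. Hence $\ell-a-1\ge d_1$.

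When $a=1$, the statement follows from \eqref{eq:degree} and Bastianelli's bound $k\geq g-1$, which give $\ell\ge2g-2\ge d_1+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The hypothesis means that $a\ge2$. By Proposition \ref{prop:BN}\eqref{BN4}, we then have $a\ge d_1$. If $\ell\ge2d_1$, the equality \eqref{eq:degree} gives $k\ge d_1^2$ and we are done. So we may assume that $\ell<2d_1$.

By Lemma \ref{lem:notline}, the curve $\rho(C)$ has degree at least $2$. Hence $\rho$ has degree at most $\ell/2<d_1$ onto its image, and so it is birational onto its image by Proposition \ref{prop:BN}\eqref{BN4}. Since $a+1+d_1>2d_1>\ell$, Lemma \ref{lem:gap} forces $\ell=a+1$. By \eqref{eq:degree} and Lemma \ref{lem:notline},
\[
k=\binom{\ell}{2}\ge\binom{d_2}{2}.
\]
This proves the inequality. The last assertion follows from Theorem \ref{thm:A}, which shows that $\irr(C^{(2)})<\min\{d_1^2,\binom{d_2}{2}\}$.\qed

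\end{document}
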